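\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sM}{\mathsf M}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\ex}[1]{e^{2\pi i #1}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

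\begin{document}

\title[Orthogonal $p$-adic wavelet bases]
{Orthogonal $p$-adic wavelet bases generated by multiresolution analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42C40; Secondary 11S80, 12H10, 47B25}
\keywords{$p$-adic multiresolution analysis, orthogonal wavelets,
multiwavelets, difference modules}

\begin{abstract}
We describe all orthonormal wavelet bases of $L^2(\Q_p)$ that come from a
multiresolution analysis with finitely many scaling functions. The scaling
functions are arbitrary elements of $L^2(\Q_p)$, and their translates need not
be orthogonal or independent. We prove that a dilation-invariant unimodular
Fourier multiplier always makes the wavelets compactly supported. This gives an
explicit description of the bases by $p$-tuples of matrices. In this class the
number of wavelets is divisible by $p-1$, and there are non-Haar bases of every
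finite smoothness but none of infinite smoothness.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Multiresolution analysis (MRA), due to S.~Mallat and Y.~Meyer \cite{Ma},
\cite{Me}, is the main source of orthonormal wavelet bases on the real line.
With one scaling function it gives the Daubechies wavelets \cite{D}. With
several it gives many families of multiwavelets, among them the piecewise
polynomial bases of B.~Alpert \cite{Al}.

Over $\Q_p$ the search for such bases has gone differently. S.~V.~Kozyrev
\cite{K} found the $p$-adic Haar basis in 2002. Its set of translations is not
a group, a difficulty discussed by J.~J.~and R.~L.~Benedetto \cite{BB}.
Nevertheless $p$-adic MRAs were defined in \cite{SS}, and many orthogonal
scaling functions were found in \cite{KSS}. S.~Albeverio, S.~Evdokimov and
M.~Skopina \cite{AES} then proved that every orthogonal scaling test function
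generates the Haar MRA. Evdokimov and Skopina \cite{ES} asked whether any
orthogonal wavelet basis lies beyond the Haar MRA, and showed that no
band-limited one does. Each band-limited basis is obtained from a Haar basis by
finitely many elementary operations, and the number of its generators is
divisible by $p-1$. Wavelets without compact support were considered in
\cite{Ev}. The proofs in \cite{AES} and \cite{ES} depend on the compactness of
the Fourier support.

In this paper we find all the orthonormal wavelet bases that an MRA can
produce. We allow any finite number of scaling functions, with no assumption of
smoothness, decay, orthogonality or stability. We prove that \emph{there is
always a unimodular Fourier multiplier, invariant under dilation by $p$, which
makes the wavelets compactly supported} (Theorem~\ref{t:supp}). After this
normalization and a regrouping of the generators, the basis comes from a space
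of functions on $\Z_p$ spanned by the coordinates of a matrix product
\[
\lim_{l\to\infty}p^{l/2}A_{x_0}A_{x_1}\cdots A_{x_{l-1}}\gamma ,
\qquad x=x_0+x_1p+\dots\in\Z_p .
\]
Conversely, every such product subject to two explicit matrix identities yields
a basis (Theorem~\ref{t:main} and Proposition~\ref{p:mat}). Band-limited
wavelets are included as a special case. It follows that the number of
generators is divisible by $p-1$. It also follows that non-Haar bases exist
with any finite H\"older exponent, while the infinitely smooth bases in this
class are modified Haar bases.

The construction of these bases is the counterpart of the constructions of
Alpert \cite{Al} and of Micchelli and Xu \cite{MX}, carried to $\Q_p$ as the
Haar basis was in \cite{K}. Our main result is that nothing else occurs. In
particular, a $p$-adic MRA cannot produce orthogonal wavelets whose translates
overlap in an essential way, as the Daubechies wavelets do. We do not know
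whether there is an orthonormal wavelet basis that comes from no MRA with
finitely many scaling functions, and we make no claim about such bases.

The proof uses both the $p$-adic and the real embedding of $\Z[1/p]$. In
Section~\ref{s3} a wavelet basis is turned into bases of exponentials on a
union of real intervals, in the spirit of the duality principles of \cite{RS}
and \cite{MM}. In Section~\ref{s4} the extension theory of symmetric operators
gives the stable and unstable subspaces of a finite linear recursion. A priori
the unstable subspace depends on infinitely many $p$-adic digits. In
Section~\ref{s5} we show, with the help of difference Galois theory, that it
depends on finitely many. Sections~\ref{s6} and~\ref{s7} deduce the
classification.

For $p$-adic analysis we follow \cite{VVZ}. The Haar measure gives $\Z_p$
measure one, $\chi(x)=\ex{\{x\}_p}$, and
$\widehat f(\xi)=\int\chi(\xi x)f(x)\,dx$. We regard $\Gamma=\Z[1/p]$ as a
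subset of both $\Q_p$ and $\R$, and intervals are always real intervals. Thus
$\chi(x)=\ex{x}$ on $\Gamma$, and the standard set of translations is
$I_p=\Gamma\cap[0,1)$. Since $\Gamma$ is dense in $\Q_p$, it acts ergodically
by translations. The compact group
\[
\Sigma=(\Q_p\times\R)/\{(x,-x):x\in\Gamma\}
\]
has fundamental domain $\Z_p\times[0,1)$ and characters $\chi(b\xi)\ex{bt}$,
$b\in\Gamma$. Multiplication by $p$ preserves its Haar measure. We put
$T_bf=f(\cdot-b)$ and $Df=p^{1/2}f(\cdot/p)$, so that
\[
DT_b=T_{pb}D,\qquad \widehat{T_bf}(\xi)=\chi(b\xi)\widehat f(\xi),\qquad
\widehat{Df}(\xi)=p^{-1/2}\widehat f(p\xi).
\]
The orthogonal projection onto a subspace $X$ is $P_X$. For a vector-function
$F=(f_i)$ we write $F\otimes F=\sum_i\langle\cdot,f_i\rangle f_i$.

\section{Multiresolution analysis}\label{s2}

We use the definition of \cite{AES}, with several scaling functions in place of
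one.

\begin{definition}\label{d:mra}
Closed subspaces $V_j\subset L^2(\Q_p)$, $j\in\Z$, form an \emph{MRA} if
(a)~$V_j\subset V_{j+1}$; (b)~their union is dense; (c)~their intersection is
$\{0\}$; (d)~$V_{j+1}=DV_j$; (e)~there are finitely many
$\phi_1,\dots,\phi_n\in V_0$ such that
$V_0=\overline{\Span}\{T_a\phi_i: a\in I_p,\ 1\le i\le n\}$.
\end{definition}

A vector-function $\Psi=(\psi_1,\dots,\psi_r)$ \emph{generates an orthonormal
wavelet basis} (ONWB) if the functions $D^jT_a\psi_\nu$, $j\in\Z$, $a\in I_p$,
$1\le\nu\le r$, form an orthonormal basis of $L^2(\Q_p)$. These are the
functions $T_bD^j\psi_\nu$ with $b\in\Gamma\cap[0,p^j)$. Hence
\begin{equation}\label{orth}
\langle T_bD^{j}\psi_\nu,D^{j'}\psi_{\nu'}\rangle
=\delta_{b0}\delta_{jj'}\delta_{\nu\nu'},\qquad b\in\Gamma\cap(-p^{j'},p^{j}).
\end{equation}
Let $V_j$ be the closed span of the basis functions of levels less than $j$.
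These spaces satisfy (a)--(d), and we call $\Psi$ \emph{MRA-based} if they also
satisfy (e). If $\Psi$ is built from an MRA in the usual way, by spanning
$V_1\ominus V_0$ with $I_p$-translates, then by (b) and (c) that MRA consists of
these very spaces.

Two operations preserve the class of ONWBs. First, for $N\ge0$ the
vector-function
\[
\Psi^{[N]}=(T_kD^N\psi_\nu:\ 0\le k<p^N,\ 1\le\nu\le r)
\]
generates the same basis as $\Psi$; cf.\ \cite{ES}. Second, call a measurable
function $\mu$ on $\Q_p$ a \emph{multiplier} if $|\mu|=1$ and
$\mu(p\xi)=\mu(\xi)$, and define $f^\mu$ by $\widehat{f^\mu}=\mu\widehat f$. The
map $f\mapsto f^\mu$ is unitary and commutes with $D$ and all $T_b$, so it
preserves ONWBs and MRAs.

Let $\Psi$ generate an ONWB and put
\[
\cR=\overline{\Span}\{T_kD^j\psi_\nu:\ j\ge0,\ k=0,\dots,p^j-1,\ 1\le\nu\le r\},
\qquad Q=P_{\cR}-P_{T_1\cR}.
\]
Then
\begin{equation}\label{Rdec}
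V_0^\perp=\bigoplus_{a\in I_p}T_a\cR,\qquad
\cR=\Span\Psi\oplus\bigoplus_{k=0}^{p-1}T_kD\cR .
\end{equation}
The next statement is the only place where axiom (e) is used. The first part of
its proof adapts the argument by which $T_1\Psi$ is expanded in \cite{ES}.

\begin{proposition}\label{p:rank}
If $\Psi$ is MRA-based or band-limited, then $Q$ has finite rank.
\end{proposition}

\begin{proof}
Let $a\in I_p\setminus\{0\}$. Then $1-a\in I_p\setminus\{0\}$, so by
\eqref{Rdec} the space $T_1\cR$ is orthogonal to $T_a\cR$ and to $T_aV_0$.
It follows that $V_0$ is spanned by a family $\mathcal F\perp T_1\cR$ together
with finitely many other functions. In the MRA case take
$\mathcal F=\{T_a\phi_i:a\in I_p\setminus\{0\}\}$. In the band-limited case
$T_1D^j\Psi=D^j\Psi$ for all $j\le-N$, with some $N\ge1$. We then take all basis
functions of negative level except the $D^j\psi_\nu$ with $-N<j<0$.

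Let $Z$ be the orthogonal complement of $\mathcal F$ and of all $T_a\cR$,
$a\in I_p\setminus\{0\}$. It contains $\cR$ and $T_1\cR$, and
$Z\ominus\cR=V_0\cap\mathcal F^\perp$ is finite-dimensional. The operator $T_1$
has an orthonormal basis of eigenvectors, and $Q$ has zero diagonal in this
basis. So the projections $P_Z-P_{T_1\cR}$ and $P_Z-P_\cR$ have the same finite
trace. Their difference is $Q$.
\end{proof}

\section{Refinement equation}\label{s3}

In Sections~\ref{s3}--\ref{s6} we assume that $\Psi$ generates an ONWB and that
$Q$ has finite rank $m$. Write $Q=\bfb\otimes\bfb-\bfa\otimes\bfa$, where the
$m$ components of $\bfa$ and $\bfb$ are linearly independent. Split vectors
$c\in\C^m$ accordingly, $c=(c_a,c_b)$, and put
\[
[c,\tilde c]=\langle c_b,\tilde c_b\rangle-\langle c_a,\tilde c_a\rangle .
\]
For subspaces of $\C^m$, the sign $\perp$ and the word ``isotropic'' refer to
this indefinite form.

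By \eqref{Rdec} we have $Q=\Psi\otimes\Psi-T_1\Psi\otimes T_1\Psi+DQD^{-1}$.
Hence the two families $F=(D\bfb,\bfa,\Psi)$ and $F'=(D\bfa,\bfb,T_1\Psi)$
satisfy $F\otimes F=F'\otimes F'$. Each has $m+r$ members, so there is a
unitary matrix $U$ such that
\begin{equation}\label{ref}
(D\bfb,\bfa,\Psi)=U(D\bfa,\bfb,T_1\Psi).
\end{equation}
This will serve as our refinement equation. For $\zeta\in\C$, let $M(\zeta)$ be
the space of pairs $(c,c^1)\in\C^m\times\C^m$ for which there is $g\in\C^r$ with
\begin{equation}\label{rel}
(c^1_b,c_a,g)=U(c^1_a,c_b,\zeta g).
\end{equation}
For all but finitely many $\zeta$, the vector $(c_a^1,c_b)$ can be prescribed
freely, and the other unknowns are then rational functions of $\zeta$. So
$\dim M(\zeta)=m$ for such $\zeta$. For two solutions of \eqref{rel}, with
parameters $\zeta$ and $\tilde\zeta$, unitarity gives
\begin{equation}\label{green}
[c^1,\tilde c^1]-[c,\tilde c]
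=(\zeta\overline{\tilde\zeta}-1)\langle g,\tilde g\rangle .
\end{equation}

Put $v=(\widehat\bfa,\widehat\bfb)$ and
\[
v_j(\xi)=p^{-j/2}v(p^j\xi),\qquad h_j(\xi)=p^{-j/2}\widehat\Psi(p^j\xi),\qquad
w(\xi)=\sum_{j<0}|\widehat\Psi(p^j\xi)|^2 .
\]
By \eqref{ref}, the vectors $c=v_j(\xi)$, $c^1=v_{j+1}(\xi)$, $g=h_j(\xi)$
satisfy \eqref{rel} with $\zeta=\chi(p^j\xi)$. Since
$\int_{|\xi|_p=1}\sum_j|v_j|^2=\|v\|^2$, we have $v_j(\xi)\to0$ as
$j\to\pm\infty$ for almost all $\xi$. Summing \eqref{green}, we get for all
$\xi,\eta$ in a set of full measure
\begin{equation}\label{flux}
\begin{split}
[v(\xi),v(\eta)]
&=\sum_{j<0}\bigl(\chi(p^j(\xi-\eta))-1\bigr)\langle h_j(\xi),h_j(\eta)\rangle\\
&=-\sum_{j\ge0}\bigl(\chi(p^j(\xi-\eta))-1\bigr)\langle h_j(\xi),h_j(\eta)\rangle .
\end{split}
\end{equation}
Further, $\int w=r/(p-1)$. Integrating over discs of radius one shows that
\begin{equation}\label{summ}
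\sum_{x\in\Gamma}\frac{w(\xi+x)+|v(\xi+x)|^2}{1+x^2}<\infty
\quad\text{for almost all }\xi .
\end{equation}

Consider the Hilbert space $\cH=\bigoplus_{j\in\Z}L^2([0,p^j];\C^r)$. Let
$\cH_-$ and $\cH_+$ be the sums over $j<0$ and $j\ge0$, and let $G=P_{\cH_-}$.
For $\xi\in\Q_p$ and $x\in\Gamma$ put
\[
e_x=e_x^\xi=\bigl(h_j(\xi+x)\ex{xs}\bigr)_{j\in\Z},\qquad u_x=v(\xi+x),
\]
where $s$ is the variable on the intervals.

\begin{lemma}\label{l:onb}
For almost all $\xi$, the system $\{e_x\}_{x\in\Gamma}$ is an orthonormal basis
of $\cH$, the vectors $u_x$ span $\C^m$, and
\begin{equation}\label{comm}
2\pi i(x-y)\langle Ge_x,e_y\rangle=[u_x,u_y],\qquad \|Ge_x\|^2=w(\xi+x).
\end{equation}
In particular, $\sum_{j\in\Z}|\widehat\Psi(p^j\xi)|^2=1$.
\end{lemma}

\begin{proof}
Let $f\in\cH$ have finitely many non-zero components $f_j=(f_{j\nu})_\nu$,
extended by zero to $\R$. Put
$F(\eta,y)=\sum_j\int\langle f_j(s),h_j(\eta)\rangle e^{-2\pi iys}\,ds$. Then
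\[
\Theta(\xi,t):=\sum_{x\in\Gamma}|\langle \ex{ts}f,e^\xi_x\rangle|^2
=\sum_{x\in\Gamma}|F(\xi+x,x-t)|^2
\]
is an integrable function on $\Sigma$. Its integral against the character
$\chi(b\xi)\ex{bt}$ equals
\[
\iint|F(\eta,y)|^2\chi(b\eta)e^{-2\pi iby}\,d\eta\,dy
=\sum_{j,\nu,j',\nu'}\langle T_bD^{j}\psi_{\nu},D^{j'}\psi_{\nu'}\rangle
\int f_{j'\nu'}(s-b)\overline{f_{j\nu}(s)}\,ds .
\]
The last integral vanishes unless $-p^{j'}<b<p^j$. By \eqref{orth} the sum is
therefore $\delta_{b0}\|f\|^2$, and $\Theta=\|f\|^2$ almost everywhere. Apply
this to a countable dense set of functions $f$. Multiplication by $\ex{ts}$ is
unitary, so for almost all $\xi$ the $e_x$ lie in $\cH$ and form a Parseval
frame.

Integrating the exponentials and using \eqref{flux}, we obtain \eqref{comm} and
$\langle e_x,e_y\rangle=0$ for $x\ne y$. So each $e_x$ has norm $0$ or $1$. By
the completeness of the wavelet system, the $h_j$ have no common zero set of
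positive measure. Hence the norm is $1$ almost everywhere. Finally, the span of
the $u_x$ is invariant under $\xi\mapsto\xi+x$, so it is constant almost
everywhere. It equals $\C^m$ because the components of $v$ are independent.
\end{proof}

From now on $\xi$ belongs to a set of full measure, invariant under $\Gamma$
and under multiplication by $p^{\pm1}$, on which all of the above holds. We
shall discard further null sets without comment.

\section{Stable and unstable subspaces}\label{s4}

For $z\in\C\setminus\R$ and $c\in\C^m$ put
\[
f_z(c)=\sum_{x\in\Gamma}\frac{[c,u_x]}{2\pi i(z-x)}\,e_x,\qquad
S_\pm(z)=S_\pm(\xi,z)=\{c:\ f_z(c)\in\cH_\pm\}.
\]
The map $f_z:\C^m\to\cH$ is well defined by \eqref{summ} and injective by
Lemma~\ref{l:onb}. Clearly $S_\pm(\xi+x,z-x)=S_\pm(\xi,z)$ for $x\in\Gamma$. We
shall see that $S_+$ and $S_-$ play the roles of the stable and unstable
subspaces of the recursion \eqref{rel}.

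Recall that a function in a half-plane is of \emph{bounded type} if it is a
quotient of two bounded holomorphic functions. Such a function has boundary
values almost everywhere and is determined by them. Its poles satisfy the
Blaschke condition. By a theorem of M.~G.~Krein, an entire function of bounded
type in both half-planes is of exponential type. For these facts see \cite{RR}.

\begin{proposition}\label{p:S}
{\rm(1)} We have $\C^m=S_-(z)\oplus S_+(z)$. The projection $\Pi(z)$ onto
$S_-(z)$ along $S_+(z)$ satisfies
\begin{equation}\label{weyl}
\Pi(z)-\Pi(z')=\frac1{2\pi i}\sum_{x\in\Gamma}
\Bigl(\frac1{z-x}-\frac1{z'-x}\Bigr)[\,\cdot\,,u_x]\,u_x .
\end{equation}
Its entries are of bounded type in both half-planes, its boundary values from
above and below coincide almost everywhere, and
\begin{equation}\label{res}
\lim_{\epsilon\downarrow0}\,i\epsilon\,\Pi(x+i\epsilon)
=\frac1{2\pi i}[\,\cdot\,,u_x]\,u_x,\qquad x\in\Gamma .
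\end{equation}

{\rm(2)} We have $\dim S_\pm(z)=m/2$, $S_\pm(\bar z)=S_\pm(z)^\perp$, and
\begin{equation}\label{sign}
[c,c]=\pm4\pi\,\Im z\,\|f_z(c)\|^2,\qquad c\in S_\pm(z).
\end{equation}

{\rm(3)} $S_+(z+1)=S_+(z)$.

{\rm(4)} $S_-$ extends to a holomorphic map from $\C$ to the Grassmannian, and
$u_x\in S_-(x)$ for $x\in\Gamma$. If $c(z)\in S_-(z)$ is holomorphic near a real
point, then $f_z(c(z))$ extends holomorphically to that point.
\end{proposition}

\begin{proof}
(1) Let $A$ be the self-adjoint operator with $Ae_x=xe_x$. For $f\in\dom A$ put
$\partial f=\sum_x\langle f,e_x\rangle u_x$. This map is onto $\C^m$ and is
continuous in the graph norm by \eqref{summ}. By \eqref{comm},
\begin{equation}\label{form}
2\pi i\bigl(\langle GAf,f'\rangle-\langle Gf,Af'\rangle\bigr)
=[\partial f,\partial f'],\qquad f,f'\in\dom A .
\end{equation}
Thus $f\in\dom A$ belongs to $\cL:=\ker\partial$ if and only if $Gf\in\dom A$
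and $AGf=GAf$. In particular, $G\cL\subset\cL$. Since
\[
2\pi i\langle(A-\bar z)f,f_z(c)\rangle=[\partial f,c],
\]
the orthogonal complement of $(A-\bar z)\cL$ is $f_z(\C^m)$. This space is
therefore invariant under $G$. This gives the direct sum, with
$Gf_z(c)=f_z(\Pi(z)c)$. Taking the coefficient of $e_y$, we find
\[
[\Pi(z)c,u_y]=\sum_x[c,u_x]\Bigl(1+\frac{x-y}{z-x}\Bigr)\langle Ge_x,e_y\rangle .
\]
Subtracting the same identity for $z'$ and using \eqref{comm} gives
\eqref{weyl}. The other assertions are standard properties of the Cauchy
integral of a discrete measure.

(2) The trace of $\Pi$ is constant in each half-plane, and the two constants
agree because the boundary values do. Let ${}^*$ denote the adjoint for
$[\cdot,\cdot]$. By \eqref{weyl}, the operator $C=\Pi(\bar z)+\Pi(z)^*$ does not
depend on $z$. With $P=\Pi(z)$ and $P'=\Pi(\bar z)$, the same formula gives
\begin{equation}\label{gram}
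[(P-P')c,\tilde c]=-4\pi\,\Im z\,\langle f_z(c),f_z(\tilde c)\rangle .
\end{equation}
So $P-P'$ is invertible. Since $G$ is self-adjoint,
\[
(P-P')P=P^*(P-P')=(C-P')(P-P').
\]
This simplifies to $P-P'=C(P-P')$. Hence $C=I$, that is, $P^*=I-P'$. This gives
$S_\pm(\bar z)=S_\pm(z)^\perp$ and thus the dimensions. It also turns
\eqref{gram} into \eqref{sign}.

(3) Let $f$ be smooth and supported inside one of the intervals. Then
$f\in\dom A$, $Af=(2\pi i)^{-1}df/ds$, and $AGf=GAf$, so $f\in\cL$. As $f_z(c)$
is orthogonal to $(A-\bar z)f$ for all such $f$, it is a constant vector times
$\ex{zs}$ on each interval. For $j\ge0$,
\[
\int_0^{p^j}\ex{(z+1-x)s}\,ds=\frac{z-x}{z+1-x}\int_0^{p^j}\ex{(z-x)s}\,ds .
\]
So $f_z(c)\in\cH_+$ implies $\ex{s}f_z(c)=f_{z+1}(c)$. Therefore
$S_+(z)\subset S_+(z+1)$, and the dimensions are equal.

(4) The restriction of $A$ to $\cL\cap\cH_-$ is a closed, densely defined,
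symmetric operator in $\cH_-$. Its defect space at $z$ is $f_z(S_-(z))$. By (2)
it has a self-adjoint extension $\tilde A$ in $\cH_-$. The resolvent
$(\tilde A-i)^{-1}$ agrees with $G(A-i)^{-1}$ on a subspace of finite
codimension, and the latter operator is Hilbert--Schmidt by \eqref{comm} and
\eqref{summ}. So $(\tilde A-z)^{-1}$ is meromorphic in $\C$.

The operator $I+(z-i)(\tilde A-z)^{-1}$ maps the defect space at $i$ onto the
defect space at $z$. We thus get a basis of $f_z(S_-(z))$ that is meromorphic in
$\C$. The vector $c$ is recovered from $f_z(c)$ through
$[c,u_x]=2\pi i(z-x)\langle f_z(c),e_x\rangle$, so $S_-(z)$ also has a
meromorphic basis. Hence $S_-$ extends holomorphically as a map to the
Grassmannian, and \eqref{res} gives $u_x\in S_-(x)$.

For real $t$ the space $S_-(t)$ is isotropic by (2). If $c(z)\in S_-(z)$ is
holomorphic near $t$, then $[c(z),c(z)]=O(|\Im z|)$. By \eqref{sign} the
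meromorphic function $f_z(c(z))$ is then bounded near $t$.
\end{proof}

\begin{lemma}\label{l:cov}
Let $z\notin\R$, $\zeta=\chi(\xi)\ex{z}$ and $(c,c^1)\in M(\zeta)$. If
$c\in S_-(\xi,z)$, then $c^1\in S_-(p\xi,pz)$. If $c^1\in S_+(p\xi,pz)$, then
$c\in S_+(\xi,z)$.
\end{lemma}

\begin{proof}
The unitary operator $(f_j(s))_j\mapsto(p^{1/2}f_{j+1}(ps))_j$ takes $e_x^\xi$
to $e_{px}^{p\xi}$. So $c^1$ lies in $S_-(p\xi,pz)$, or in $S_+(p\xi,pz)$, if and
only if
\[
f^1=\sum_x\frac{[c^1,v_1(\xi+x)]}{2\pi i(z-x)}\,e_x
\]
is supported on the levels $j\le0$, or on the levels $j\ge1$, respectively. By
\eqref{green}, the difference $f^1-f_z(c)$ has the coefficients
\[
\langle g,h_0(\xi+x)\rangle\,\frac{\ex{(z-x)}-1}{2\pi i(z-x)} .
\]
It is thus the function $g\ex{zs}$ placed on level $0$. Both claims follow.
\end{proof}

The next lemma expresses the fact that the eigenvalues of $A$ are simple.

\begin{lemma}\label{l:simple}
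Let $x\in\Gamma$, $k\in\Z$, and suppose that $u_{x+k}\in S_-(x)$. Choose a
holomorphic $c(z)\in S_-(z)$ near $x$ with $c(x)=u_{x+k}$. Then there is
$\lambda\in\C$ such that
\[
u_{x+k}=\lambda u_x,\qquad h_j(\xi+x+k)=\lambda h_j(\xi+x)\quad(j\ge0),
\]
\begin{equation}\label{lam}
|\lambda|^2=1-w(\xi+x+k)
+\lim_{\epsilon\downarrow0}\frac{|[c(x+i\epsilon),c(x+i\epsilon)]|}{4\pi\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f^-=\lim_{z\to x}f_z(c(z))\in\cH_-$ and
$f^+=(h_j(\xi+x+k)\ex{xs})_{j\ge0}\in\cH_+$. Note that $\ex{p^jk}=1$ for
$j\ge0$. The definition of $f_z$ and the second line of \eqref{flux} give
\[
\langle f^-,e_y\rangle=\frac{[u_{x+k},u_y]}{2\pi i(x-y)}=-\langle f^+,e_y\rangle,
\qquad y\ne x .
\]
Hence $f^-+f^+=\lambda e_x$ for some $\lambda$. Comparing the components with
$j\ge0$ gives the relation for $h_j$. The second line of \eqref{flux} then gives
$[u_{x+k},u_y]=\lambda[u_x,u_y]$ for all $y$, so $u_{x+k}=\lambda u_x$. Finally,
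$|\lambda|^2=\|f^+\|^2+\|f^-\|^2$, which is \eqref{lam} by \eqref{sign}.
\end{proof}

\section{Rationality of the unstable subspaces}\label{s5}

For $N\ge0$ put $\zeta_N(\xi,z)=\chi(p^{-N}\xi)\ex{p^{-N}z}$, so that
$\zeta_{N+1}^p=\zeta_N$. Let $\K=\bigcup_N\C(\zeta_N)$. The map
$(\sigma F)(\xi,z)=F(p\xi,pz)$ is an automorphism of the field $\K$ with fixed
field $\C$. A subspace $X\subset\K^n$ has \emph{fibres} $X(\xi,z)\subset\C^n$,
given by a rational map of some $\zeta_N$ into the Grassmannian. Families of
this form are called \emph{rational}. We are going to prove that $S_-$ is
rational.

Statements about fibres that involve a basis or a map defined over $\K$ are
understood to hold outside finitely many values of some $\zeta_N$. For fixed
$\xi$ this excludes a discrete set of points $z$. By ``discrete'' we always mean
locally finite.

\begin{lemma}\label{l:rat}
Let $X(\xi,z)$ be a measurable family of subspaces with
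$X(\xi+x,z-x)=X(\xi,z)$ for $x\in\Gamma$. Suppose that, for almost all $\xi$,
the ratios of its Pl\"ucker coordinates are meromorphic in $z\in\C$,
$p^N$-periodic, and of bounded type in both half-planes. Then $X$ is rational.
\end{lemma}

\begin{proof}
Fix $\xi$ and one of the ratios. Each coset of $p^N\Z$ with $|\Im z|>1$
contributes at least a fixed positive amount to the Blaschke sum. So there are
finitely many poles modulo $p^N\Z$. After multiplication by a polynomial in
$\zeta_N$ the ratio is entire. By Krein's theorem it is of exponential type, and
being periodic it is a Laurent polynomial in $\zeta_N$. Thus
$X(\xi,z)=X_\xi(\zeta_N(\xi,z))$ with a rational map $X_\xi$. We have
$X_{\xi+x}=X_\xi$ for $x\in\Gamma$, so $X_\xi$ is almost everywhere independent
of $\xi$.
\end{proof}

Extend the form to $\K^m$ by $[c,\tilde c](\xi,z)=[c(\xi,z),\tilde c(\xi,\bar z)]$.
Let $\cN_0$ be the space of all $c\in\K^m$ whose values lie in $S_-(\xi,z)$ for
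almost all $\xi$. It is isotropic, and in each fibre
$\cN_0\subset S_-\subset\cN_0^\perp$. The quotient
\[
\cV=\cN_0^\perp/\cN_0
\]
carries a non-degenerate form and has even dimension $2d$. We have to show that
$d=0$.

Let $M\subset\K^m\times\K^m$ be defined by \eqref{rel} with $\zeta=\zeta_0$. It
has dimension $m$, and $[c^1,\tilde c^1]=[c,\tilde c]$ on $M$ by \eqref{green}.
Let $(c,c^1)\in M$ and $c\in\cN_0$. By Lemma~\ref{l:cov}, $c^1\in\sigma\cN_0$,
and $c^1=0$ implies $c\in S_-\cap S_+=\{0\}$. The space of these pairs has
dimension at least $\dim\cN_0$. Therefore
\begin{equation}\label{back}
\text{each $c^1\in\sigma\cN_0$ occurs in a pair $(c,c^1)\in M$ with $c\in\cN_0$,}
\end{equation}
and the dimension is exactly $\dim\cN_0$. By \eqref{back}, if $(c,c^1)\in M$ and
$c\in\cN_0^\perp$, then $c^1\in\sigma\cN_0^\perp$. Such pairs form a space of
dimension at least $m-\dim\cN_0$, so the classes of their first components fill
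$\cV$. Thus $M$ induces a linear map $\sM:\cV\to\sigma\cV$. It preserves the
form and is therefore bijective.

This makes $\cV$ a \emph{difference module} over $\K$, that is, a
finite-dimensional space with a bijective semilinear map $\sigma^{-1}\sM$. Its
\emph{submodules} are the subspaces $Y$ with $\sM Y=\sigma Y$. We shall use the
following known fact.
\begin{equation}\label{galois}
\text{\emph{Exterior powers of a semisimple difference module are semisimple.}}
\end{equation}
It holds over any field of characteristic zero with an automorphism whose fixed
field is algebraically closed. Indeed, by \cite[\S1.4]{PS} the tensor category
generated by the module is equivalent to the category of representations of a
linear algebraic group, and the module corresponds to a faithful
representation. If that representation is completely reducible, then the group
is reductive and all its representations are completely reducible.

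Fix a basis of $\cV$ over $\K$, and use it to identify the fibres with
$\C^{2d}$. The projection $\Pi(z)$ preserves the fibres of $\cN_0$ and
$\cN_0^\perp$. It induces a projection $\Pi'(z)$ and a decomposition
\[
\cV(\xi,z)=S_-'\oplus S_+',\qquad S_-'=S_-/\cN_0,\qquad
S_+'\cong S_+\cap\cN_0^\perp,
\]
into two spaces of dimension $d$. By Lemma~\ref{l:cov} and \eqref{back}, $\sM$
maps $S'_\pm(\xi,z)$ onto $S'_\pm(p\xi,pz)$. For $S_+'$, the representatives in
$S_+$ of a vector and of its image form a pair in $M(\zeta_0)$.

\begin{lemma}\label{l:split}
Let $\mathcal X=\cV$ and $X_\pm=S'_\pm$, or let
\[
\mathcal X=\Lambda^d\cV,\qquad X_+=\Lambda^dS'_+,\qquad
X_-=\bigoplus_{l\ge1}\Lambda^lS'_-\wedge\Lambda^{d-l}S'_+ .
\]
Then every submodule $Y\subset\mathcal X$ satisfies
$Y=(Y\cap X_+)\oplus(Y\cap X_-)$ in the fibres over $\Im z>0$, outside a discrete
set.
\end{lemma}

\begin{proof}
For $\theta=(\xi,t)\in\Sigma$ put
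\[
\theta_n=(\xi,t+ip^{-n}),\qquad \theta_n^*=(p^n\xi,p^nt+i).
\]
Let $\sM_n$ be the $n$-th iterate of $\sM$, from the fibre at $\theta_n$ to the
fibre at $\theta_n^*$. It is defined for almost all $\theta$. The bases, forms
and projections at $\theta_n$ converge almost everywhere to non-degenerate
limits. The distribution of those at $\theta_n^*$ does not depend on $n$. Hence
the choice of norms affects the estimates below only by factors that are bounded
in measure.

Let $c\in S_+(\theta_n)$ represent a vector of $S_+'$, and let
$c^*\in S_+(\theta_n^*)$ represent its image. By \eqref{green} and \eqref{sign},
$0\le[c^*,c^*]\le[c,c]$. By Proposition~\ref{p:S}(1),(2), the spaces
$S_+(\theta_n)$ converge almost everywhere to an isotropic space. So
$[c,c]\le\epsilon_n|c|^2$ with $\epsilon_n\to0$ almost everywhere. On the other
hand, $[c^*,c^*]\ge\delta(\theta_n^*)|c^*|^2$ with a positive function $\delta$.
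Therefore $F_n=\sM_n|_{S_+'}$ tends to zero in measure. The same argument, with
the signs reversed, works at the complex conjugate points.

The form pairs $S_-'(z)$ non-degenerately with $S_+'(\bar z)$, and $\sM_n$
preserves this pairing. So $L_n=\sM_n^{-1}|_{S_-'}$ also tends to zero in
measure. Moreover,
\[
|\det F_n|\,\|\Lambda^lL_n\otimes\Lambda^{d-l}F_n^{-1}\|\le(\|F_n\|\,\|L_n\|)^l .
\]
In both cases of the lemma we conclude that
\begin{equation}\label{dom}
\|\sM_n|_{X_+}\|\cdot\|\sM_n^{-1}|_{X_-}\|\to0\quad\text{in measure.}
\end{equation}

Write $y=y_++y_-$ with $y_\pm\in X_\pm$. Let $\rho$ be the generic rank of
$y\mapsto y_+$ on the fibres of $Y$ over $\Im z>0$. By ergodicity it does not
depend on $\xi$. Almost every fibre $Y(\theta_n^*)$ has a $\rho$-dimensional
subspace on which $|y_-|\le C(\theta_n^*)|y_+|$. By \eqref{dom}, on its preimage
in $Y(\theta_n)$ we have $|y_-|\le\epsilon_n'|y_+|$, where $\epsilon_n'\to0$ in
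measure. Passing to a subsequence, we get $\dim(Y\cap X_+)\ge\rho$ at almost
every boundary point. This inequality means that certain minors vanish, and
those minors are of bounded type. So it holds in the upper half-plane as well.
Hence $Y\cap X_+$ is the whole projection of $Y$.
\end{proof}

\begin{lemma}\label{l:iso}
The module $\cV$ has no non-zero isotropic submodule. In particular, it is
semisimple.
\end{lemma}

\begin{proof}
Let $Y$ be an isotropic submodule and let $\cN\subset\cN_0^\perp$ be its
preimage. By \eqref{back}, every $c^1\in\sigma\cN$ occurs in a pair
$(c,c^1)\in M$ with $c\in\cN$. Choose $N$ so large that $\cN$, and a linear
choice of $c$, are defined over $\C(\omega)$, where $\omega=\zeta_N$. Then for
all but finitely many $\omega$, every $c^1\in\cN(\omega^p)$ occurs in a pair
$(c,c^1)\in M(\omega^q)$ with $c\in\cN(\omega)$, where $q=p^N$.

Consider the Hermitian kernel
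\[
K=\frac{[c,\tilde c]}{1-\omega\overline{\tilde\omega}}
\]
on the pairs $(\omega,c)$ with $|\omega|<1$ and $c\in\cN(\omega)$. Take a
polynomial basis of $\cN$ of full rank at every point. In this basis the
numerator is a polynomial in $\omega$ and $\overline{\tilde\omega}$. It vanishes
for $\omega\overline{\tilde\omega}=1$, because $\cN$ is isotropic. So $K$ is a
polynomial and has finite rank. Let $\kappa<\infty$ be the largest number of
positive eigenvalues of a Gram matrix of $K$.

Choose pairs $(\omega_i^p,c_i^1)$ whose Gram matrix $(K_{ii'})$ has $\kappa$
positive eigenvalues. After a small perturbation we may assume that all the
points $\omega_{il}=\omega_i\ex{l/p}$, $0\le l<p$, are non-zero and
non-exceptional. Consider the matrix with entries
\[
\frac{[c^1_i,c^1_{i'}]}{1-\omega_{il}\overline{\omega_{i'l'}}}
=K_{ii'}\sum_{s=0}^{p-1}(\omega_i\overline{\omega_{i'}})^s\ex{s(l-l')/p}.
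\]
The discrete Fourier transform in $l$ shows that it is congruent to a direct sum
of $p$ copies of $(K_{ii'})$. It thus has $p\kappa$ positive eigenvalues. Now
choose $c_{il}\in\cN(\omega_{il})$ with $(c_{il},c_i^1)\in M(\omega_{il}^q)$. By
\eqref{green}, the same entries equal
\[
\frac{[c_{il},c_{i'l'}]}{1-\omega_{il}\overline{\omega_{i'l'}}}
-\langle g_{il},g_{i'l'}\rangle\sum_{s=0}^{q-1}(\omega_{il}\overline{\omega_{i'l'}})^s .
\]
This is a Gram matrix of $K$ minus a positive semidefinite matrix. Hence
$p\kappa\le\kappa$, and $\kappa=0$.

It follows that $[c,c]\le0$ on the fibres of $\cN$ over $\Im z>0$. By
\eqref{sign} these fibres meet $S_+$ trivially, so $Y\cap S'_+=\{0\}$.
Lemma~\ref{l:split} gives $Y\subset S'_-$. Thus $\cN\subset S_-$ in the upper
half-plane, and everywhere by analytic continuation. So $\cN=\cN_0$ and
$Y=\{0\}$.

For an arbitrary submodule $Y$, the submodule $Y\cap Y^\perp$ is isotropic.
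Hence $Y^\perp$ is a complement of $Y$.
\end{proof}

\begin{theorem}\label{t:rat}
The family $S_-$ is rational. In particular, there is $N\ge0$ such that
$S_-(\xi,z+p^N)=S_-(\xi,z)$ for almost all $\xi$ and all $z$.
\end{theorem}

\begin{proof}
Suppose that $d>0$, and consider the lines $\ell_\pm=\Lambda^dS'_\pm$. By
Lemma~\ref{l:iso} and \eqref{galois}, the module $\Lambda^d\cV$ is a direct sum
of simple submodules. By Lemma~\ref{l:split}, the line $\ell_+$ lies in one of
them over $\Im z>0$. By analyticity and ergodicity it is always the same one,
say $\cY_+$.

Let $\cY_-$ be the smallest $\K$-subspace of $\Lambda^d\cV$ whose fibres contain
$\ell_-$. It is a submodule, since $\sM$ takes $\ell_-(\xi,z)$ to
$\ell_-(p\xi,pz)$. The submodule $\{y\in\cY_+:y\wedge\cY_-=0\}$ is not all of
$\cY_+$, because $\ell_+\wedge\ell_-\ne0$. It is therefore zero. So, outside a
discrete set of $z$,
\begin{equation}\label{nondeg}
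y\in\cY_+(\xi,z),\quad y\wedge\cY_-(\xi,z)=0\quad\Longrightarrow\quad y=0 .
\end{equation}

Choose $N$ such that $\cN_0$, the basis of $\cV$ and $\cY_\pm$ are defined over
$\C(\zeta_N)$. Their fibres at $z$ and $z+k$ then coincide for $k\in p^N\Z$.
Take the span of the lines $\ell_-(\xi,z+k)$, $k\in p^N\Z$, over the field of
meromorphic functions of $z$. It is contained in $\cY_-$. It is rational by
Proposition~\ref{p:S}(1),(4) and Lemma~\ref{l:rat}. So it equals $\cY_-$. Fix
$\xi$ and choose $k_1,\dots,k_L\in p^N\Z$ such that, outside a discrete set,
\begin{equation}\label{span}
\cY_-(z)=\ell_-(z+k_1)+\dots+\ell_-(z+k_L).
\end{equation}

We claim that
\begin{equation}\label{atoms}
u_x\in\cN_0(x)\quad\text{for all $x\in\Gamma$ outside a discrete set.}
\end{equation}
Exclude the points where the basis of $\cV$ degenerates or where
\eqref{nondeg} or \eqref{span} fails. Exclude also those $x$ for which
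$w(\xi+x+k_l)=1$ for some $l$; they form a discrete set by \eqref{summ}. Let $x$
be one of the remaining points, and suppose that $u_x\notin\cN_0(x)$. Then
$u_{x+k_l}\notin\cN_0(x)$ for every $l$. Otherwise we would have
$u_{x+k_l}\in S_-(x)$, and Lemma~\ref{l:simple} would give
$u_{x+k_l}=\lambda u_x$ with $\lambda\ne0$. Thus $u_{x+k_l}$ defines a non-zero
vector of $S'_-(x+k_l)$.

Let $S$ be a limit point of the spaces $S'_+(x+i\epsilon)$ as
$\epsilon\downarrow0$. Its Pl\"ucker vector $y$ is a non-zero element of
$\cY_+(x)$. The form on $\cV(x)$ is non-degenerate, so for each $l$ there is
$c\in\cN_0^\perp$, regular at $x$, with $[c(x),u_{x+k_l}]\ne0$. By
Proposition~\ref{p:S}(3), the vectors
\[
i\epsilon\,\bigl(I-\Pi(x+k_l+i\epsilon)\bigr)\,c(x+i\epsilon)
\]
belong to $S_+(x+i\epsilon)\cap\cN_0^\perp(x+i\epsilon)$. By \eqref{res} they
converge to a non-zero multiple of $u_{x+k_l}$. So $S$ meets $S'_-(x+k_l)$
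non-trivially, that is, $y\wedge\ell_-(x+k_l)=0$. This holds for every $l$,
which contradicts \eqref{nondeg} and \eqref{span}. The claim is proved.

Now let $c,\tilde c\in\cN_0^\perp$ be polynomials in $\zeta_N$, and let $J$ be a
bounded open interval. By \eqref{weyl}, near $J$ the function
$[\Pi(z)c(z),\tilde c(\bar z)]$ differs by a holomorphic function from
\[
\frac1{2\pi i}\sum_{x\in\Gamma\cap J}\frac{[c(z),u_x]\,[u_x,\tilde c(\bar z)]}{z-x}.
\]
By \eqref{atoms}, $[c(x),u_x]=0$ for all but finitely many $x\in\Gamma\cap J$.
The corresponding terms are holomorphic and uniformly $O(|u_x|^2)$, so their sum
is holomorphic by \eqref{summ}. Thus $\Pi'$ is meromorphic in $\C$, and so is its
kernel $S'_+$. This kernel is $p^N$-periodic by Proposition~\ref{p:S}(3), and
hence rational by Lemma~\ref{l:rat}. It is invariant under $\sM$, and it is
isotropic by Proposition~\ref{p:S}(2). This contradicts Lemma~\ref{l:iso}.
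Therefore $d=0$ and $S_-=\cN_0$.
\end{proof}

\section{Supports of orthogonal wavelets}\label{s6}

\begin{theorem}\label{t:supp}
Let $\Psi$ generate an ONWB, and suppose that $Q$ has finite rank. This holds,
in particular, if $\Psi$ is MRA-based or band-limited. Then $\Psi=\Psi_0^\mu$,
where $\mu$ is a multiplier and $\Psi_0$ is compactly supported.
\end{theorem}

\begin{proof}
Let $N$ be as in Theorem~\ref{t:rat}, let $k\in p^N\Z$, and put
$H(\xi)=(h_j(\xi))_{j\ge0}$. Since $u_k\in S_-(k)=S_-(0)$, Lemma~\ref{l:simple}
with $x=0$ gives
\begin{equation}\label{per}
H(\xi+k)=\lambda H(\xi).
\end{equation}
Apply the lemma again, with $x$, $k$, $c(z)$ replaced by $k$, $0$, $c(z-k)$. The
right-hand side of \eqref{lam} does not change. If $H(\xi+k)\ne0$, the new
constant is $1$, so $|\lambda|=1$ in \eqref{per}. If $H(\xi+k)=0$, then
$H(\xi)=0$, as we see by interchanging $\xi$ and $\xi+k$. So \eqref{per} always
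holds with some $\lambda$ of modulus one.

In particular, $|\widehat\Psi|$ is invariant under $p^N\Z$. It is therefore
constant almost everywhere on each coset of $p^N\Z_p$. Since
$\sum_j|\widehat\Psi(p^j\xi)|^2=1$, it vanishes on $p^N\Z_p$. So for almost all
$\xi$ there is a largest $j=j(\xi)$ with $\widehat\Psi(p^j\xi)\ne0$. Let
$\mu(\xi)=\alpha/|\alpha|$, where $\alpha$ is the first non-zero coordinate of
$\widehat\Psi(p^{j(\xi)}\xi)$. Then $\mu$ is a multiplier.

If $\widehat\Psi(\xi)\ne0$, then $j(\xi)\ge0$, and \eqref{per} gives
$\mu(\xi+k)=\lambda\mu(\xi)$. If $\widehat\Psi(\xi)=0$, then
$\widehat\Psi(\xi+k)=0$. Hence $\widehat\Psi_0:=\bar\mu\widehat\Psi$ is invariant
under $p^N\Z$. This means that $\Psi_0$ is supported in $p^{-N}\Z_p$.
\end{proof}

\section{Construction of wavelet bases}\label{s7}

It remains to describe the compactly supported wavelets. We regard $L^2(\Z_p)$
as a subspace of $L^2(\Q_p)$. For a closed subspace $E\subset L^2(\Z_p)$ put
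\[
E^1=\bigoplus_{k=0}^{p-1}T_kDE\subset L^2(\Z_p).
\]
We call $E$ \emph{admissible} if it is finite-dimensional, contains the
characteristic function of $\Z_p$, and satisfies $E\subset E^1$. The last
condition says that for each $f\in E$ the functions $x\mapsto f(k+px)$,
$x\in\Z_p$, $0\le k<p$, belong to $E$.

\begin{proposition}\label{p:adm}
If $E$ is admissible, then every orthonormal basis $\Psi$ of $E^1\ominus E$
generates an ONWB and is MRA-based. Conversely, every $\Psi$ that is supported
in $\Z_p$ and generates an ONWB is obtained in this way. In both cases
$r=(p-1)\dim E$.
\end{proposition}

\begin{proof}
Let $E$ be admissible, with orthonormal basis $\Phi$. Put
$V_0=\bigoplus_{a\in I_p}T_aE$ and $V_j=D^jV_0$. Then
$V_1=\bigoplus_{a\in I_p}T_aE^1$. So $V_0\subset V_1$, and the $I_p$-translates
of $\Psi$ form an orthonormal basis of $V_1\ominus V_0$. The spaces $V_j$
contain the Haar spaces, so their union is dense. If $f$ is supported in
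$p^{-l}\Z_p$ and $j\ge l$, then
\[
\|P_{V_{-j}}f\|^2\le\|f\|^2\int_{p^{j-l}\Z_p}|\Phi|^2 .
\]
This tends to zero as $j\to\infty$, so the intersection of the $V_j$ is trivial.
This proves the first statement.

Conversely, let $\Psi$ be supported in $\Z_p$ and put $E=L^2(\Z_p)\ominus\cR$.
By \eqref{Rdec}, $E^1=E\oplus\Span\Psi$. Let $\chi_\xi$ be the function
$\chi(-\xi x)$ restricted to $\Z_p$, and define $h_j$ and $w$ as in
Section~\ref{s3}. Then
\[
\beta(\xi):=\|P_E\chi_\xi\|^2=1-\sum_{j\ge0}|\widehat\Psi(p^j\xi)|^2,
\qquad \dim E=\int\beta .
\]
Taking $\xi=0$ shows that $\widehat\Psi(0)=0$ and $\chi_0\in E$. Further,
$\beta=w+\delta$, where $\delta(\xi)=\lim_{l\to\infty}\beta(p^{-l}\xi)\ge0$ is
invariant under dilation by $p$.

Among the basis functions outside $\cR$, only the $D^j\psi_\nu$ with $j<0$ can
be non-zero on $\Z_p$. Parseval's identity gives
\[
\beta(\xi)=\sum_{j<0}\Bigl|\int_{\xi+\Z_p}h_j\Bigr|^2
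\le\sum_{j<0}\int_{\xi+\Z_p}|h_j|^2 .
\]
So for every $l\ge1$ the integral of $\beta$ over the sphere $|\xi|_p=p^l$ is at
most $\|\Psi\|^2=r$. The integral of $\delta$ over this sphere is proportional to
$p^l$, so $\delta=0$. Thus $\beta=w$ and $\dim E=\int w=r/(p-1)$.
\end{proof}

\begin{theorem}\label{t:main}
Let $\Psi$ generate an ONWB. The following conditions are equivalent.
\begin{enumerate}
\item For some $N\ge0$ the vector-function $\Psi^{[N]}$ is MRA-based.
\item $\Psi=\Psi_0^\mu$, where $\mu$ is a multiplier and $\Psi_0$ is compactly
supported.
\item $\Psi=\Psi_0^\mu$, where $\mu$ is a multiplier and, for some $N\ge0$ and
some admissible space $E$, the components of $\Psi_0^{[N]}$ form an orthonormal
basis of $E^1\ominus E$.
\end{enumerate}
They hold whenever $\Psi$ is MRA-based or band-limited.
\end{theorem}

\begin{proof}
Theorem~\ref{t:supp} gives the last assertion. Applied to $\Psi^{[N]}$, whose
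components include those of $D^N\Psi$, it shows that (1) implies (2). If
$\Psi_0$ is supported in $p^{-N}\Z_p$, then $\Psi_0^{[N]}$ is supported in
$\Z_p$. So (2) implies (3) by Proposition~\ref{p:adm}. By the same proposition,
(3) implies (1).
\end{proof}

The admissible spaces can be listed explicitly. We write $x_0,x_1,\dots$ for the
digits of $x\in\Z_p$.

\begin{proposition}\label{p:mat}
Let $n\times n$ matrices $A_0,\dots,A_{p-1}$ and a unit vector $\gamma\in\C^n$
satisfy
\begin{equation}\label{mat}
\sum_{k=0}^{p-1}A_kA_k^*=I,\qquad \sum_{k=0}^{p-1}A_k\gamma=\sqrt p\,\gamma .
\end{equation}
Then the functions $\Phi_l(x)=p^{l/2}A_{x_0}\cdots A_{x_{l-1}}\gamma$ converge in
$L^2(\Z_p;\C^n)$, and the coordinates of the limit $\Phi$ span an admissible
space. Every admissible space is obtained in this way, with the coordinates of
$\Phi$ forming an orthonormal basis.
\end{proposition}

\begin{proof}
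By the second identity, $(\Phi_l)$ is a martingale. Put
$\mathcal E(X)=\sum_kA_kXA_k^*$. By the first identity,
\begin{equation}\label{cp}
\int\Phi_l\Phi_l^*=\mathcal E^l(\gamma\gamma^*)\le I .
\end{equation}
So the limit exists, and it satisfies $\Phi(k+px)=\sqrt pA_k\Phi(x)$. Moreover,
$\sum_k|A_k^*\gamma-p^{-1/2}\gamma|^2=0$ by \eqref{mat}, whence
$\gamma^*\Phi=1$ on $\Z_p$. Thus the span is admissible.

Conversely, let $\Phi$ be an orthonormal basis of an admissible space. Then
$\Phi(k+px)=\sqrt pA_k\Phi(x)$ with some matrices $A_k$. The vector
$\gamma=\int\Phi$ has norm one because the space contains the constants.
Integrating $\Phi\Phi^*$ and $\Phi$ gives \eqref{mat}. The function $\Phi_l$ is
the average of $\Phi$ over the cosets of $p^l\Z_p$, so $\Phi_l\to\Phi$.
\end{proof}

\begin{corollary}\label{c:div}
Let $\Psi=(\psi_1,\dots,\psi_r)$ satisfy the conditions of
Theorem~\ref{t:main}. Then $r$ is divisible by $p-1$, and $|\widehat\Psi|$ is
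locally constant and vanishes near zero. If
$\int|\xi|_p^\alpha|\widehat\Psi(\xi)|^2d\xi<\infty$ for all $\alpha>0$, then
$\Psi$ is band-limited, and hence a modification of a Haar basis in the sense
of \cite{ES}.
\end{corollary}

\begin{proof}
We have $rp^N=(p-1)\dim E$, which gives the divisibility. For the other
statements we may assume that $\Psi$ is supported in $\Z_p$. Then $\widehat\Psi$
is constant on the cosets of $\Z_p$, and $\widehat\Psi(0)=0$. Let $\Phi$ be an
orthonormal basis of $E$ and let $n=\dim E$. The proof of
Proposition~\ref{p:adm} shows that $|\widehat\Phi|^2=w$. By \eqref{cp},
\[
\tau_l:=\int_{|\xi|_p>p^l}w=\|\Phi-\Phi_l\|^2
=n-\operatorname{tr}\mathcal E^l(\gamma\gamma^*).
\]
So $\sum_l\tau_lz^l$ is a rational function. Since
$\tau_l\le\int_{|\xi|_p>p^l}|\widehat\Psi|^2$, the decay assumption makes it
entire. It is then a polynomial, so $w$ has compact support, and so does
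$\widehat\Psi$.
\end{proof}

\begin{example}\label{e:alpert}
Let $0<\epsilon<1$ and $\phi(x)=\sum_{l\ge0}x_l\epsilon^{l+1}$, $x\in\Z_p$. Then
$\phi(k+px)=\epsilon(k+\phi(x))$. So the polynomials in $\phi$ of degree less
than $n$ form an admissible space $E$ of dimension $n$. We obtain an ONWB with
$n(p-1)$ compactly supported generators. They satisfy a H\"older condition of
order $\log_p(1/\epsilon)$, which can be arbitrarily large.

Let $n\ge2$. The function $\phi$ is not locally constant, so modulo locally
constant functions $E$ has some dimension $n'\ge1$, and $E^1$ has dimension
$pn'$. Since $E^1=E\oplus\Span\Psi$, the vector-function $\Psi$ is not
band-limited. Multipliers and the operations of \cite{ES} preserve
band-limitedness, so they cannot produce this basis from the Haar basis. For
$\epsilon=1/p$ the function $\phi$ is the Monna map of $\Z_p$ onto $[0,1]$, and
we get the $p$-adic image of Alpert's construction \cite{Al}.
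\end{example}

\begin{thebibliography}{99}

\bibitem{AES} S.~Albeverio, S.~Evdokimov and M.~Skopina,
\emph{$p$-Adic multiresolution analyses}, arXiv:0810.1147; see also
\emph{$p$-Adic multiresolution analysis and wavelet frames},
J. Fourier Anal. Appl. \textbf{16} (2010), 693--714.

\bibitem{Al} B.~K.~Alpert, \emph{A class of bases in $L^2$ for the sparse
representation of integral operators}, SIAM J. Math. Anal. \textbf{24} (1993),
246--262.

\bibitem{BB} J.~J.~Benedetto and R.~L.~Benedetto, \emph{A wavelet theory for
local fields and related groups}, J. Geom. Anal. \textbf{14} (2004), 423--456.

\bibitem{D} I.~Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, Philadelphia,
1992.

\bibitem{Ev} S.~Evdokimov, \emph{On non-compactly supported $p$-adic wavelets},
J. Math. Anal. Appl. \textbf{443} (2016), 1260--1266.

\bibitem{ES} S.~Evdokimov and M.~Skopina, \emph{On orthogonal $p$-adic wavelet
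bases}, J. Math. Anal. Appl. \textbf{424} (2015), 952--965; arXiv:1312.7009.

\bibitem{KSS} A.~Yu.~Khrennikov, V.~M.~Shelkovich and M.~Skopina,
\emph{$p$-Adic refinable functions and MRA-based wavelets},
J. Approx. Theory \textbf{161} (2009), 226--238.

\bibitem{K} S.~V.~Kozyrev, \emph{Wavelet theory as $p$-adic spectral analysis},
Izv. Math. \textbf{66} (2002), 367--376.

\bibitem{Ma} S.~Mallat, \emph{Multiresolution approximations and wavelet
orthonormal bases of $L^2(\R)$}, Trans. Amer. Math. Soc. \textbf{315} (1989),
69--87.

\bibitem{MM} B.~Matei and Y.~Meyer, \emph{Simple quasicrystals are sets of
stable sampling}, Complex Var. Elliptic Equ. \textbf{55} (2010), 947--964.

\bibitem{Me} Y.~Meyer, \emph{Wavelets and Operators}, Cambridge Univ. Press,
Cambridge, 1992.

\bibitem{MX} C.~A.~Micchelli and Y.~Xu, \emph{Using the matrix refinement
equation for the construction of wavelets on invariant sets},
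Appl. Comput. Harmon. Anal. \textbf{1} (1994), 391--401.

\bibitem{PS} M.~van der Put and M.~F.~Singer, \emph{Galois Theory of Difference
Equations}, Lecture Notes in Math. 1666, Springer, Berlin, 1997.

\bibitem{RS} A.~Ron and Z.~Shen, \emph{Weyl--Heisenberg frames and Riesz bases
in $L_2(\R^d)$}, Duke Math. J. \textbf{89} (1997), 237--282.

\bibitem{RR} M.~Rosenblum and J.~Rovnyak, \emph{Topics in Hardy Classes and
Univalent Functions}, Birkh\"auser, Basel, 1994.

\bibitem{SS} V.~M.~Shelkovich and M.~Skopina, \emph{$p$-Adic Haar
multiresolution analysis and pseudo-differential operators},
J. Fourier Anal. Appl. \textbf{15} (2009), 366--393.

\bibitem{VVZ} V.~S.~Vladimirov, I.~V.~Volovich and E.~I.~Zelenov,
\emph{$p$-Adic Analysis and Mathematical Physics}, World Scientific, Singapore,
1994.

\end{thebibliography}

\end{document}
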